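\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bp}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cg}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bs}{\mathbf s}
\newcommand{\btau}{\boldsymbol\tau}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

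\title[Uniform-in-time fluid limits of loss queues]{Resonance and Uniform-in-Time Fluid Limits of Loss Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Chakraborty proved that, on every bounded time interval, the fluid limit of the $G_t/G/n/n$ loss queue is a Volterra-Skorokhod reflection. We determine which service laws with finite mean allow this limit to hold on the whole half-line for every arrival profile. Call the law of the service time $S$ resonant if, for some $h>0$, either $\lceil S/h\rceil$ is almost surely even or $\lfloor S/h\rfloor$ is almost surely odd. For a nonresonant law the fluid limit holds in mean uniformly in time, and almost surely on horizons $e^{o(n)}$. If the law also has an absolutely continuous component and arrivals are Poisson, the error on $[0,T]$ exceeds $x$ with probability at most $C(1+T)e^{-cnx^2}$. The constants depend on the service law alone, and the arrival rate need not be bounded. For every resonant law there is a Poisson input for which the limit fails by time $O(n)$. For instance, the uniform law on $[a,b]$ admits a uniform-in-time limit for all profiles exactly when $b>2a$. With Poisson arrivals and an arbitrary service law, the limit holds on horizons $o(\sqrt n)$, and this range is sharp.
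\end{abstract}

\maketitle

\section{Introduction}
Reflection maps turn limit theorems for free processes into limit theorems for constrained ones. For the $G_t/G/n/n$ loss queue, the appropriate map was found by Wang and Chakraborty \cite{WC}. Let $K=1-G$ be the survival function of the service time $S$. Their Volterra-Skorokhod map $\Gamma_K$ sends a path $\rho$ to $\hat\rho=\rho-K*d\eta\leq1$, where the regulator $\eta$ grows only on $\{\hat\rho=1\}$. Their main theorem \cite[Theorem 4.4]{WC} states that, if the scaled arrival process converges to a continuous function $\Lambda$, then the fraction $\bar N^n$ of busy servers satisfies
\begin{equation}\label{eq:WC}
\sup_{t\leq T}\big|\bar N^n(t)-\Gamma_K(K*d\Lambda)(t)\big|\to0\quad\text{a.s., for each fixed }T.
\end{equation}

The proof uses a Lipschitz bound for $\Gamma_K$ that is exponential in $T$. It does not tell whether the fluid model stays accurate over many cycles of the arrival rate. The answer turns out to depend on an arithmetic property of $G$. We call $G$ \emph{resonant} if, for some $h>0$,
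\begin{equation}\label{eq:res}
\lceil S/h\rceil\text{ is a.s.\ even}\qquad\text{or}\qquad\lfloor S/h\rfloor\text{ is a.s.\ odd}.
\end{equation}
For continuous $G$ this means that $\sin(\pi S/h)\leq0$ a.s. Under \eqref{eq:res}, bursts of arrivals at spacing $h$ divide the servers into groups that never mix, and random transfers between the groups accumulate. We show that, when the mean is finite, there is no other obstruction.

The argument studies the difference $D$ of two regulators. Up to the difference of the inputs, $D$ can only move toward its delayed average $\E D(t-S)$. If its oscillation fails to contract, then $D$ switches between its two extreme values forever. The number of switches within one delay is monotone in time, so it is eventually constant, and this forces \eqref{eq:res}. The monotone count is modelled on the discrete Lyapunov function for delay equations of Mallet-Paret \cite{MP}. The outcome is a Lipschitz estimate for $\Gamma_K$ with summable memory (Theorem~\ref{thm:stab}), with an arbitrarily small additive error when $G$ is singular.

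For the queue we obtain the following. If $G$ is nonresonant with finite mean, then \eqref{eq:WC} holds with $T=T_n=e^{o(n)}$, and the mean error tends to zero uniformly on $[0,\infty)$ (Theorem~\ref{thm:fluid}). This applies to every arrival process that obeys the corresponding law of large numbers on unit intervals. With Poisson arrivals and an absolutely continuous component in $G$,
\[
\bp\Big(\sup_{t\leq T}\big|\bar N^n(t)-\Gamma_K(K*d\Lambda)(t)\big|>x\Big)\leq C(1+T)e^{-cnx^2}
\]
for all $n,T,x$ and all $\Lambda$, with $c,C$ depending only on $G$. Conversely, for each resonant $G$ with finite mean, some Poisson input makes the limit fail by time $O(n)$ (Theorem~\ref{thm:converse}). For arbitrary $G$ and Poisson arrivals the limit holds when $T_n=o(\sqrt n)$ (Proposition~\ref{prop:all}). Example~\ref{ex:sqrt} shows that this is sharp, already for a uniform service law and a bounded, eventually periodic arrival rate. The finite mean cannot be omitted, and neither can the absolutely continuous component in the rate (Proposition~\ref{prop:hyp}).

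Besides \cite{WC}, the nearest results are the fluid limits for Poisson input in \cite{CH,WC0}, which also concern bounded intervals. The long-time behavior of many-server fluid models with a waiting room has been studied for constant arrival rates \cite{KR,LZ,AKKR}, and for time-varying rates with exponential service \cite{LW1}. That the many-server and long-time limits need not commute is known from \cite{KaR}, and from the analysis of deterministic service by Liu and Whitt \cite{LW2}, which is the closest precedent for our converse. The criterion \eqref{eq:res} appears to be new. It shows that under time-varying input even a smooth service density can produce this effect.

Section~\ref{sec:prelim} collects notation and an exponential inequality. Section~\ref{sec:map} treats the deterministic map. Section~\ref{sec:queue} proves the uniform fluid limit, its converse and the sharpness statements, and Section~\ref{sec:concl} lists what remains open.

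\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $S$ have distribution $G$ with $G(0)=0$, and put $K=1-G$ and $\mu=\E S\leq\infty$. We choose the unit of time so that
\begin{equation}\label{eq:unit}
K(1)\geq1/2 .
\end{equation}
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $G$. Functions on $[0,\infty)$ are extended by zero to $\R$. We write $\|f\|_T=\sup_{[0,T]}|f|$ and $\osc_Jf=\sup_Jf-\inf_Jf$. For $k\in\mathbb Z$, let
\[
I_k=[k,k+1],\qquad |f|_k=\sup_{I_k}|f|,\qquad\osc_kf=\osc_{I_k}f .
\]
Set $\cg f(t)=\E f(t-S)$. If $F$ is c\`adl\`ag and locally of bounded variation with $F(0)=0$, Fubini's theorem gives
\begin{equation}\label{eq:conv}
(K*dF)(t):=\int_{(0,t]}K(t-u)\,dF(u)=F(t)-\cg F(t).
\end{equation}
Cutting $[t-S,t]$ at the integers, we get
\begin{equation}\label{eq:conv-bd}
|K*dF|_k\leq\sum_{j\geq0}K(j-1)\osc_{k-j}F,\qquad\sum_{j\geq0}K(j-1)\leq2+\mu .
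\end{equation}

\subsection{Reflection and resonance}
Let $\rho$ be c\`adl\`ag with $\rho(0)\leq1$. A c\`adl\`ag pair $(\hat\rho,\eta)$ solves the \emph{Volterra-Skorokhod problem} for $\rho$ if $\eta$ is nondecreasing, $\eta(0)=0$, and
\[
\hat\rho=\rho-K*d\eta\leq1,\qquad\int\1_{\{\hat\rho<1\}}\,d\eta=0 .
\]
By \cite[Theorem 3.5]{WC} there is exactly one solution on each $[0,T]$, and hence on $[0,\infty)$. One writes $\Gamma_K(\rho)=\hat\rho$.

\begin{remark}
Condition \eqref{eq:res} says that $G$ is carried by $\bigcup_{j\geq1}((2j-1)h,2jh]$ or by $\bigcup_{j\geq1}[(2j-1)h,2jh)$. Thus $G$ is nonresonant if its support contains $0$, or contains an interval $[a,b]$ with $b>2a$. This covers phase-type, gamma, Weibull, lognormal and Pareto laws. Arithmetic laws, that is, laws carried by some $h\mathbb N$, are resonant. So are continuous laws carried by an interval $[a,2a]$.
\end{remark}

\subsection{An exponential inequality}
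Let $X,V$ be nonnegative, nondecreasing, right-continuous processes starting at $0$, in discrete or continuous time. We call $(X,V)$ a \emph{Bernoulli pair} if $\exp(\theta X-(e^\theta-1)V)$ is a supermartingale for every $\theta\in\R$. Examples are a Poisson process with its mean, and a sum of adapted indicators with the sum of their conditional probabilities.

\begin{lemma}\label{lem:bern}
Let $(X,V)$ be a Bernoulli pair, $\nu$ any random time, and $1\leq p\leq m$. If $\|X_\nu\wedge V_\nu\|_{L^p}\leq C_0m$, then $\|\sup_{t\leq\nu}|X_t-V_t|\|_{L^p}\leq(C_0+8)\sqrt{pm}$.
\end{lemma}
\begin{proof}
Let $\theta=\frac12\sqrt{p/m}$ and $U_\pm=\sup_t(\pm\theta X_t-(e^{\pm\theta}-1)V_t)$. The maximal inequality gives $\bp(U_\pm>x)\leq e^{-x}$, so $U=U_+\vee U_-$ has $\|U\|_{L^p}\leq2p$. Since $e^{\pm\theta}-1\leq\pm\theta+\theta^2$, we have $|X-V|\leq\theta V+U/\theta$. Using $V\leq X\wedge V+|X-V|$ and $\theta\leq1/2$, we obtain $|X-V|\leq2\theta(X\wedge V)+2U/\theta$. Now take norms.
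\end{proof}

\section{Volterra-Skorokhod map on long horizons}\label{sec:map}
In this section $(\hat\rho_i,\eta_i)$ solves the problem for $\rho_i$, $i=1,2$. We put $D=\eta_2-\eta_1$, and let $z_k\geq|\rho_1-\rho_2|_k$ be numbers that vanish for $k<-1$. By \eqref{eq:conv},
\begin{equation}\label{eq:diff}
\hat\rho_1-\hat\rho_2=\rho_1-\rho_2+D-\cg D .
\end{equation}

\begin{definition}
Let $f:\R\to\R$ be c\`adl\`ag and bounded on left half-lines, and let $\delta\geq0$. We call $f$ \emph{$\delta$-averaging} on $[a,b]$ if the following holds for both $g=f$ and $g=-f$. Whenever $a\leq u<t\leq b$ and $g(u)\leq\ell<g(t)$, there is $\tau\in(u,t]$ with $g(\tau)>\ell$ and $\cg g(\tau)>\ell-\delta$.
\end{definition}

\begin{lemma}\label{lem:avg}
If $|\rho_1-\rho_2|\leq\delta$ on $[a,b]$, then $D$ is $\delta$-averaging on $[a,b]$.
\end{lemma}
\begin{proof}
By symmetry it suffices to take $g=D$. Let $\sigma=\sup\{s\in[u,t]:D(s)\leq\ell\}$. If $D(\sigma)\leq\ell$, put $J=(\sigma,t]$. Otherwise $\sigma>u$ and $D(\sigma-)\leq\ell$, and we put $J=[\sigma,t]$. In both cases $D>\ell$ on $J$ and $dD(J)>0$. Hence $d\eta_2(J)>0$, and some $\tau\in J$ has $\hat\rho_2(\tau)=1\geq\hat\rho_1(\tau)$. By \eqref{eq:diff}, $\cg D(\tau)\geq D(\tau)-\delta$.
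\end{proof}

The next lemma is a maximum principle. Its proof is a quantitative form of the short-window argument in \cite[Theorem 3.17]{WC}.

\begin{lemma}\label{lem:max}
Let $r\geq0$ and $L\geq1$ be integers, let $b\geq0$, and let $f$ be $\delta$-averaging on $[x,x+L]$. If $f\leq m$ on $[x-r,x]$ and $f\leq m+b$ on $(-\infty,x]$, then
\[
f\leq m+2L\delta+2b\sum_{i=r}^{r+L-1}K(i)\qquad\text{on }[x,x+L].
\]
\end{lemma}
\begin{proof}
Let $L=1$, and suppose that $m'=\sup_{[x,x+1]}f>m$. For each $\ell\in[m,m')$ there is $\tau\in(x,x+1]$ with
\[
\ell-\delta<\cg f(\tau)\leq m+(m'-m)G(1)+bK(r).
\]
Letting $\ell\uparrow m'$ and using \eqref{eq:unit} gives $m'-m\leq2\delta+2bK(r)$. For general $L$, repeat this step with $x$ and $r$ increased by one and $m$ replaced by the new bound.
\end{proof}

Apply the lemma with $b=0$ to $\pm D$ on successive unit intervals. With \eqref{eq:diff}, this gives for every $G$ and $T>0$
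\begin{equation}\label{eq:linear}
\|D\|_T\leq2\sum_{0\leq k<T}z_k,\qquad\|\hat\rho_1-\hat\rho_2\|_T\leq5\sum_{0\leq k<T}z_k .
\end{equation}
Thus the Lipschitz constant of $\Gamma_K$ grows at most linearly in $T$. To remove the growth we need a strict contraction. A \emph{drop} of $f$ is an interval $[u,t]$ with $f(u)-f(t)\geq1/2$.

\begin{proposition}\label{prop:contr}
Let $G$ be nonresonant with $\mu<\infty$. Let $M\in[0,\infty]$, where $M=\infty$ is allowed only if $G$ has a nonzero absolutely continuous component. There are $\ga\in(0,1)$ and an integer $L_0$, depending only on $G$ and $M$, with the following property. Suppose that $L\geq L_0$ is an integer, that $0\leq f\leq1$ on $(-\infty,0]$, that $f$ is $(\ga/L)$-averaging on $[0,L]$, and that each $I_k\subset[0,L]$ contains at most $M$ disjoint drops of $f$. Then $\osc_{[L_0,L]}f\leq1-\ga$.
\end{proposition}
\begin{proof}
Suppose not. For each integer $\nu\geq2$ there is then a counterexample $f_\nu$ with $\ga=1/\nu$, $L_0=\nu$ and $L=L_\nu\geq\nu$. We show that $G$ is resonant.

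\emph{Step 1: Both extreme values recur.} By Lemma~\ref{lem:max},
\begin{equation}\label{eq:range}
-2/\nu\leq f_\nu\leq1+2/\nu\qquad\text{on }(-\infty,L_\nu].
\end{equation}
Fix an integer $r$ with $\sum_{i\geq r}K(i)\leq1/4$. Suppose that $f_\nu\leq1-12/\nu$ on $[x-r,x]$ for an integer $x\in[r,\nu]$. Lemma~\ref{lem:max} with $b=14/\nu$ gives $f_\nu\leq1-3/\nu$ on $[x,L_\nu]$. By \eqref{eq:range}, $f_\nu$ is then not a counterexample. The same reasoning applies to $1-f_\nu$. Hence on every such window $f_\nu$ takes a value above $1-12/\nu$ and a value below $12/\nu$.

\emph{Step 2: Blocks.} The functions $f_\nu$ need not be equicontinuous, so we work with sequences of times. Fix a free ultrafilter on $\mathbb N$, and take all limits in $\nu$ along it. A \emph{point} is a bounded real sequence $\bt=(t_\nu)$. Equalities and inequalities between points are required to hold on a member of the ultrafilter, so the points are totally ordered. Real numbers are identified with constant sequences, and $\bt^\circ=\lim t_\nu$.

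A point $\bt\geq0$ has \emph{type} $v\in\{0,1\}$ if $\lim f_\nu(t_\nu)=v$. Other points have no type. A point of type $v$ is \emph{fresh} if
\begin{equation}\label{eq:fresh}
\lim\E|f_\nu(t_\nu-S)-v|=0 .
\end{equation}
By \eqref{eq:range}, this is equivalent to $\lim\cg f_\nu(t_\nu)=v$. We need three facts.
\begin{enumerate}[label=(F\arabic*)]
\item For each integer $x\geq r$, the interval $[x-r,x]$ contains points of both types.
\item If $\bu<\bt$ have opposite types, then $(\bu,\bt]$ contains a fresh point of the type of $\bt$.
\item Increasing sequences of points of alternating types in $I_k$ have bounded length, uniformly in $k$.
\end{enumerate}
Fact (F1) is Step~1. For (F2) with $\bt$ of type $1$, apply the averaging property with $\ell=f_\nu(t_\nu)-1/\nu$. Type $0$ is symmetric. If $M<\infty$, the length in (F3) is at most $2M+2$. If $M=\infty$, let $g$ be the density of the absolutely continuous component of $G$. For fresh points $\bt,\bu$ of types $1,0$, \eqref{eq:range} and \eqref{eq:fresh} give
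\[
0<\|g\|_{L^1}=\lim\int g(s)\big(f_\nu(t_\nu-s)-f_\nu(u_\nu-s)\big)\,ds\leq\|g(\cdot+\bt^\circ-\bu^\circ)-g\|_{L^1}.
\]
Since translation is continuous in $L^1$, it follows that $|\bt^\circ-\bu^\circ|\geq c$. Together with (F2), this proves (F3).

A \emph{block} is a maximal set of points of one type with no point of the opposite type between two of its members. By (F3), each $I_k$ meets a bounded number of blocks, and by (F1) there are infinitely many blocks. They can therefore be listed as $H_0<H_1<\cdots$, and their types $v_k$ alternate. Let $x_k=\inf\{\bt^\circ:\bt\in H_k\}$. Then $\bt^\circ\in[x_k,x_{k+1}]$ for $\bt\in H_k$. Moreover, $x_{k+1}-x_k\leq r+2$ by (F1), and $\liminf x_k/k>0$ by (F3). Fix a sequence of integers $N\to\infty$ along which
\[
x_N/N\to h\in(0,\infty).
\]
By (F2), for $k\geq1$ every point of $H_k$ has a fresh point of $H_k$ at or below it. Choose fresh points $\btau_k\in H_k$ with $\btau_k^\circ\leq x_k+1/k$.

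\emph{Step 3: The number of switches within a delay.} Put
\[
\Phi_\nu(s)=\sum_{k\geq1}2^{-k}\min\{1,|f_\nu(\tau_{k,\nu}-s)-v_k|\}.
\]
By \eqref{eq:fresh}, $\lim\E\Phi_\nu(S)=0$. Let $s>0$ belong to the support of $G$. For every $\ep>0$,
\[
\inf_{s'}\big(|s'-s|+\Phi_\nu(s')\big)\leq\ep+\frac{\E\Phi_\nu(S)}{\bp(|S-s|<\ep)} .
\]
Taking near-minimizers yields a point $\bs$ with $\bs^\circ=s$ and $\lim\Phi_\nu(s_\nu)=0$. If $s$ is an atom of $G$, we can and do take $\bs=s$.

For all large $k$, the point $\btau_k-\bs$ is nonnegative and has type $v_k$. Hence it lies in $H_{k-2j_k}$ for an integer $j_k\geq0$. These points increase with $k$ and their types alternate, so $k-2j_k$ is strictly increasing. Thus $j_k$ is nonincreasing, and it is eventually equal to some $j=j(s)$:
\begin{equation}\label{eq:lock}
\btau_k-\bs\in H_{k-2j}\qquad\text{for all large }k .
\end{equation}
It follows that
\[
x_k-x_{k-2j+1}\leq s\leq x_k-x_{k-2j}+1/k\qquad\text{for all large }k .
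\]
The upper bound excludes $j=0$. Average both bounds over $k\leq N$. The sums telescope and the gaps $x_{k+1}-x_k$ are bounded, so
\begin{equation}\label{eq:band}
(2j(s)-1)h\leq s\leq2j(s)h .
\end{equation}
The number $h$ does not depend on $s$.

\emph{Step 4: Atoms at the endpoints.} If $G$ has no atom at an odd multiple of $h$, or none at an even multiple, then \eqref{eq:band} implies \eqref{eq:res}. Suppose instead that $s=2jh$ and $s'=lh$, with $l$ odd, are both atoms. By \eqref{eq:band}, $j(s)=j$ and $2j(s')=l+1$. Let $k$ be large.

By \eqref{eq:lock}, $\btau_k-s'\in H_{k-l-1}$. This point is below every point of $H_{k-l}$, and in particular below $\btau_{k-l}$. After $2j$ iterations, $\btau_k-2js'$ is strictly below every point of $H_{k-2jl}$.

Next let $\bt\in H_k$, and choose a fresh $\bu\in H_k$ with $\bu\leq\min(\bt,\btau_k)$. Since $s$ is an atom, $\bu-s$ has type $v_k$. It lies between $\btau_{k-1}-s\in H_{k-1-2j}$ and $\btau_k-s\in H_{k-2j}$, so it belongs to $H_{k-2j}$. Thus, for every $\bt\in H_k$, the point $\bt-s$ is at or above some point of $H_{k-2j}$. After $l$ iterations, $\btau_k-ls$ is at or above some point of $H_{k-2jl}$. Since $ls=2js'$, the two conclusions are incompatible. Hence $G$ is resonant, contrary to the hypothesis.
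\end{proof}

\begin{theorem}\label{thm:stab}
Let $G$ be nonresonant with $\mu<\infty$, and consider the estimate
\begin{equation}\label{eq:stab}
|\hat\rho_1-\hat\rho_2|_k+\osc_kD\leq\ep+\sum_{j\geq0}c_jz_{k-j},\qquad k\geq0 .
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item If $G$ has a nonzero absolutely continuous component, then \eqref{eq:stab} holds with $\ep=0$ and a nonnegative summable sequence $(c_j)$ depending only on $G$. In particular, $\Gamma_K$ is Lipschitz in $\|\cdot\|_T$ with a constant independent of $T$.
\item In general, for each $\ep>0$ there is such a sequence, depending only on $G$ and $\ep$, for which \eqref{eq:stab} holds under the following condition. There is a nondecreasing function $\beta$ such that, for all $k$,
\begin{equation}\label{eq:onesided}
\osc_k\beta\leq2,\qquad D(u)-D(t)\leq\beta(t)-\beta(u)+z_k\quad\text{for }u<t\text{ in }I_k .
\end{equation}
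\end{enumerate}
\end{theorem}
\begin{proof}
Take $\ga,L_0$ from Proposition~\ref{prop:contr}, with $M=\infty$ in case (i) and $M=8/\ep$ in case (ii). Since $R\sum_{j\geq1}K(jR)\leq\E[S;S>R]$, there is an integer $R\geq\max(L_0,2)$ with
\begin{equation}\label{eq:R}
\frac{2R}{\ga}\sum_{j\geq1}K(jR)\leq\frac\ga2 .
\end{equation}
Fix an integer $y_0$, and let $y_k=y_0+kR$ for $k\in\mathbb Z$. Put $\omega_k=\osc_{[y_k,y_{k+1}]}D$ and $\zeta_k=\sum_{y_k\leq i<y_{k+1}}z_i$.

\emph{Step 1: Freezing the remote past.} Fix $k$ and let $\tilde D(t)=D(t\vee y_k)$. For $\tau\geq y_{k+1}$ and $j\geq1$, the event $\tau-S<y_{k-j+1}$ implies $S>jR$. Hence $|\cg\tilde D(\tau)-\cg D(\tau)|\leq\sum_{j\geq1}K(jR)\omega_{k-j}$. By Lemma~\ref{lem:avg}, $\tilde D$ is $\delta_k$-averaging on $[y_{k+1},y_{k+3}]$, where
\[
\delta_k=\zeta_{k+1}+\zeta_{k+2}+\sum_{j\geq1}K(jR)\omega_{k-j}.
\]
For $W>\max\{\omega_k,2R\delta_k/\ga,\ep\}$, set
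\[
f(t)=W^{-1}\Big(\tilde D(y_{k+1}+t)-\inf_{[y_k,y_{k+1}]}D\Big).
\]
Then $0\leq f\leq1$ on $(-\infty,0]$, and $f$ is $(\ga/2R)$-averaging on $[0,2R]$. In case (ii), the relevant $z_i$ are at most $\delta_k\leq W/4$. Each drop of $f$ within a unit interval therefore requires $\beta$ to increase by at least $W/4>\ep/4$, and there are at most $8/\ep$ disjoint ones. Apply Proposition~\ref{prop:contr} with $L=2R$ and let $W$ decrease. This gives
\begin{equation}\label{eq:rec}
\omega_{k+2}\leq(1-\ga)\max\{\omega_k,2R\delta_k/\ga,\ep\}.
\end{equation}

\emph{Step 2: A defective renewal inequality.} Let $\omega_k^*=(\omega_k-\ep)^+$. Treating the three terms of the maximum in \eqref{eq:rec} separately and using \eqref{eq:R}, we get
\[
\omega^*_{k+2}\leq(1-\ga)\omega^*_k+\frac{2R}\ga\sum_{j\geq1}K(jR)\omega^*_{k-j}+\frac{2R}\ga(\zeta_{k+1}+\zeta_{k+2}).
\]
The coefficients of $\omega^*$ on the right have sum at most $1-\ga/2$, and $\omega^*_k=0$ for all sufficiently negative $k$. Iteration gives $\omega_k^*\leq\sum_{j\geq0}b_j\zeta_{k-j}$, with a summable $(b_j)$ that depends only on $G,\ga,R$. Given $i$, choose $y_0$ so that $I_i$ is the last unit interval of $[y_0,y_1]$. We obtain $\osc_iD\leq\ep+\sum_{j\geq0}b_{\lfloor j/R\rfloor}z_{i-j}$. By \eqref{eq:conv-bd} and \eqref{eq:diff}, this implies \eqref{eq:stab} with $(3+\mu)\ep$ in place of $\ep$, which suffices.
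\end{proof}

\section{Uniform Fluid Limits of Loss Queues}\label{sec:queue}

\subsection{Model and fluid limit}
\begin{assumption}\label{asm}
The $n$-th system has $n$ servers and no waiting room, and it starts empty. Its arrival process $A^n$ is a locally finite counting process with $A^n(0)=0$. Service times are i.i.d.\ with law $G$ and independent of $A^n$. Simultaneous events are allowed: departures are processed first, and then arrivals in the order of their indices.
\end{assumption}

Let $N^n(t)$ be the number of busy servers, and $B^n(t)$ the number of customers admitted by time $t$. A bar denotes division by $n$. An \emph{arrival profile} is a continuous nondecreasing function $\Lambda$ with $\Lambda(0)=0$. Let $(\hat\rho,\eta)$ solve the Volterra-Skorokhod problem for $K*d\Lambda$, and put $B=\Lambda-\eta$, so that $\hat\rho=K*dB$. By \emph{Poisson arrivals} we mean that $A^n$ is a Poisson process with mean function $n\Lambda$. The input and output errors on $I_k$ are
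\[
\Theta^n_k=\osc_k(\bar A^n-\Lambda),\qquad\Delta^n_k=|\bar N^n-\hat\rho|_k+\osc_k(\bar B^n-B).
\]
Almost sure statements hold under any coupling of the systems.

\begin{theorem}\label{thm:fluid}
Let Assumption~\ref{asm} hold, and let $G$ be nonresonant with $\mu<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $\sup_k\E\Theta^n_k\to0$, then $\sup_k\E\Delta^n_k\to0$. If $T_n=e^{o(n)}$ and $\max_{k\leq T_n}\Theta^n_k\to0$ a.s., then $\max_{k\leq T_n}\Delta^n_k\to0$ a.s.
\item For each $x\in(0,1]$ there is $c(x)>0$, depending only on $G$ and $x$, such that under Poisson arrivals
\[
\bp(\Delta^n_k>x)\leq3e^{-c(x)n}\qquad\text{for all }n,\ k\text{ and }\Lambda .
\]
Consequently, $\bp(\|\bar N^n-\hat\rho\|_T>x)\leq3(1+T)e^{-c(x)n}$ for all $T$.
\item If $G$ has a nonzero absolutely continuous component, then
\[
\sup_k\E\Delta^n_k\leq C\Big(n^{-1/2}+\sup_k\E\Theta^n_k\Big).
\]
Under Poisson arrivals, $\sup_\Lambda\sup_k\E\Delta^n_k\leq Cn^{-1/2}$, and (ii) holds with $c(x)=cx^2$.
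\end{enumerate}
\end{theorem}

As in \cite{WC}, we write the queue as an exact reflection of a perturbed input. We center the service times of the admitted customers rather than the blocked ones, because their number is controlled by the capacity. Let
\[
Z^n=\bar N^n-K*d\bar B^n .
\]
The proof of the next lemma uses the hazard-rate decomposition of an empirical process, which was applied to infinite-server queues in \cite{KP}.

\begin{lemma}\label{lem:noise}
Under Assumption~\ref{asm}, for every $G$, all $k\geq0$ and $1\leq p\leq n$, we have $\big\||Z^n|_k\big\|_{L^p}\leq C\sqrt{p/n}$.
\end{lemma}
\begin{proof}
Condition on $A^n$. Let $\tau_i$ and $\sigma_i$ be the arrival epoch and service time of the $i$-th admitted customer. If there is no such customer, let $\tau_i=\infty$ and let $\sigma_i$ be an independent copy of $S$. Admission depends only on the service times of previously admitted customers. Hence the $\sigma_i$ are i.i.d.\ with law $G$, and $\tau_i$ is a function of $\sigma_1,\dots,\sigma_{i-1}$. In particular, each $B^n(u)$ is a stopping time for $(\sigma_i)$.

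\emph{Step 1: Admissions in a unit interval.} Let $\nu_u=B^n(u+1)-B^n(u)$. Once $n$ customers with $\sigma_i>1$ have been admitted in $(u,u+1]$, nobody else is admitted in that interval. By \eqref{eq:unit}, $\nu_u$ is stochastically dominated by a sum of $n$ independent geometric variables of mean $2$. Thus $\|\nu_u\|_{L^p}\leq Cn$.

\emph{Step 2: The left endpoint.} The partial sums of $\1_{\{\tau_i\leq k<\tau_i+\sigma_i\}}$ and of $\1_{\{\tau_i\leq k\}}K(k-\tau_i)$ form a Bernoulli pair. The first has total $N^n(k)\leq n$. Lemma~\ref{lem:bern} gives $\|nZ^n(k)\|_{L^p}\leq C\sqrt{pn}$. It remains to bound, uniformly in $t\in I_k$,
\begin{equation}\label{eq:Zinc}
n\big(Z^n(k)-Z^n(t)\big)=\#\{i:k<\tau_i+\sigma_i\leq t\}-\int\big(B^n(t-s)-B^n(k-s)\big)\,G(ds).
\end{equation}
Let $\mathcal T=\{s:K(s-)<p/n\}$, so that $G(\mathcal T)\leq p/n$. We split the two terms of \eqref{eq:Zinc} according to whether $\sigma_i$, respectively $s$, lies in $\mathcal T$.

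\emph{Step 3: Service times in $\mathcal T$.} These two contributions are nondecreasing in $t$. At $t=k+1$ they are the terminal values of a Bernoulli pair indexed by $i$. The second equals $\int_{\mathcal T}\nu_{k-s}G(ds)$, which has norm at most $Cp$. By Lemma~\ref{lem:bern} with $m=p$, both have norm at most $Cp\leq C\sqrt{pn}$.

\emph{Step 4: Service times outside $\mathcal T$.} Put
\[
X_t=\#\{i:k<\tau_i+\sigma_i\leq t,\ \sigma_i\notin\mathcal T\},\qquad
V_t=\int_{\mathcal T^c}\ \sum_{B^n(k-s)<i\leq B^n(t-s)}\1_{\{\sigma_i\geq s\}}\frac{G(ds)}{K(s-)} .
\]
In the filtration generated by the admissions and departures, $(X,V)$ is a Bernoulli pair. To see this, let $X^i,V^i$ be the contributions of customer $i$. Then $V^i$ is the compensator of the one-jump process $X^i$. The ratio of $e^{\theta X^i}$ to the Dol\'eans exponential of $(e^\theta-1)V^i$ is a nonnegative local martingale. Since $1+y\leq e^y$, it follows that $\exp(\theta X^i-(e^\theta-1)V^i)$ is a supermartingale. Between consecutive arrival epochs the customers in service evolve conditionally independently, so the product over $i$ is also a supermartingale. As $X_{k+1}\leq n+\nu_k$, Lemma~\ref{lem:bern} bounds the norm of $|X-V|_k$ by $C\sqrt{pn}$.

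Finally, $V_t$ differs from the corresponding part of the integral in \eqref{eq:Zinc} by at most
\[
\int_{\mathcal T^c}\max_{j\leq\nu_{k-s}}\Big|\sum_{i=1}^j\big(\1_{\{\sigma_{B^n(k-s)+i}\geq s\}}-K(s-)\big)\Big|\frac{G(ds)}{K(s-)} .
\]
Apply Lemma~\ref{lem:bern} for each $s$, with $m=nK(s-)\geq p$. By Minkowski's inequality, the norm of this integral is at most $C\sqrt{pn}\int K(s-)^{-1/2}G(ds)$. The last integral is at most $2$, because $K(S-)$ is stochastically larger than a uniform variable on $[0,1]$.
\end{proof}

A customer is blocked only at an instant when $N^n=n$. Hence
\begin{equation}\label{eq:first}
(\hat\rho_1,\eta_1)=(\bar N^n,\bar A^n-\bar B^n)\quad\text{solves the problem for}\quad\rho_1=K*d\bar A^n+Z^n .
\end{equation}
Now let $\eta_2$ be any nondecreasing c\`adl\`ag function with $\eta_2(0)=0$ such that $d\eta_2$ is carried by $\{\hat\rho=1\}$. Then $(\hat\rho,\eta_2)$ solves the problem for $\rho_2=K*d(B+\eta_2)$. With $F=\bar A^n-B-\eta_2$, we have
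\begin{equation}\label{eq:compare}
\rho_1-\rho_2=Z^n+K*dF,\qquad D=\bar B^n-B-F .
\end{equation}
The choice $\eta_2=\eta$ gives $F=\bar A^n-\Lambda$. For Poisson arrivals, a different choice removes all dependence on $\Lambda$.

\begin{proposition}\label{prop:all}
For every $G$ and $\Lambda$, the function $B$ is nondecreasing and $\osc_kB\leq2$. Under Poisson arrivals, $\eta_2$ can be chosen so that
\begin{equation}\label{eq:F}
\|\osc_kF\|_{L^p}\leq C\sqrt{p/n},\qquad1\leq p\leq n,
\end{equation}
and we have $\E\|\bar N^n-\hat\rho\|_T\leq C(1+T)n^{-1/2}$.
\end{proposition}
\begin{proof}
First take $A^n=\lfloor n\Lambda\rfloor$ and $\eta_2=\eta$. By \eqref{eq:linear}, \eqref{eq:compare} and Lemma~\ref{lem:noise}, $\E\|\bar B^n-B\|_T\to0$. Hence $B$ is nondecreasing, and $K(1)\osc_kB\leq\hat\rho(k+1)\leq1$.

Since $d\Lambda=dB+d\eta$, Poisson arrivals can be realized as $A^n=A^n_1+A^n_2$, where $A^n_1,A^n_2$ are independent Poisson processes with mean functions $nB$ and $n\eta$. Almost surely all points of $A^n_2$ lie in $\{\hat\rho=1\}$. We may therefore take $\eta_2=\bar A^n_2$. Then $F=\bar A^n_1-B$, and \eqref{eq:F} follows from Lemma~\ref{lem:bern}. By \eqref{eq:conv},
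\[
|K*dF|_k\leq|(K*dF)(k)|+\osc_kF+\int\osc_{[k-s,k+1-s]}F\,G(ds).
\]
The centered variable $(K*dF)(k)$ has variance at most $\hat\rho(k)/n\leq1/n$. Thus $\E|K*dF|_k\leq Cn^{-1/2}$, and the last claim follows from \eqref{eq:linear} and Lemma~\ref{lem:noise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluid}]
Use either choice of $\eta_2$, and let
\begin{equation}\label{eq:z}
z_k=|Z^n|_k+\sum_{j\geq0}K(j-1)\osc_{k-j}F .
\end{equation}
By \eqref{eq:conv-bd} and \eqref{eq:compare}, $z_k\geq|\rho_1-\rho_2|_k$. Since $\bar B^n$ is nondecreasing and $z_k\geq\osc_kF$, condition \eqref{eq:onesided} holds with $\beta=B$. Theorem~\ref{thm:stab} gives, for every $\ep>0$, the pathwise bound
\begin{equation}\label{eq:path}
\Delta^n_k\leq\ep+z_k+\sum_{j\geq0}c_jz_{k-j},
\end{equation}
where $(c_j)$ is deterministic and summable. If $G$ has a nonzero absolutely continuous component, we may take $\ep=0$.

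Let $\eta_2=\eta$. Taking expectations in \eqref{eq:path} proves the first claims of (i) and (iii). Lemma~\ref{lem:noise} and Markov's inequality, with $p$ a small multiple of $nx^2$, give $\bp(|Z^n|_k>x)\leq3e^{-cnx^2}$ for $x\leq1$. By the Borel-Cantelli lemma, $\max_{k\leq T_n}|Z^n|_k\to0$ a.s.\ when $T_n=e^{o(n)}$. The second claim of (i) now follows from \eqref{eq:path}.

For Poisson arrivals take $\eta_2=\bar A_2^n$. By \eqref{eq:F} and \eqref{eq:path}, $\|\Delta^n_k\|_{L^p}\leq\ep+C_\ep\sqrt{p/n}$ for $1\leq p\leq n$, where $C_\ep\geq1$ depends only on $G$ and $\ep$. Take $\ep\leq x/(2e)$ and $p=nx^2/(2eC_\ep)^2$. If $p\geq1$, Markov's inequality gives $\bp(\Delta^n_k>x)\leq e^{-p}$. If $p<1$, then $3e^{-p}>1$. This proves (ii), and the choice $\ep=0$ completes (iii).
\end{proof}

\subsection{Resonant service laws}
From now on arrivals are Poisson. Define the worst-case error
\[
e_n(G)=\sup_\Lambda\ \sup_{t\geq0}\ \E|\bar N^n(t)-\hat\rho(t)| .
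\]

\begin{theorem}\label{thm:converse}
Let $G$ be resonant with $\mu<\infty$. Then $\liminf_ne_n(G)>0$. Moreover, there are a constant $C$ and an arrival profile $\Lambda$, not depending on $n$, such that
\[
\limsup_{n\to\infty}\ \sup_{t\leq Cn}\ \E|\bar N^n(t)-\hat\rho(t)|>0 .
\]
\end{theorem}

The statement does not depend on the unit of time, which we now change freely. We first show that short bursts simulate a system in discrete time. Put $S^{(h)}=\lceil S/h\rceil$ for all $h$ if the first alternative of \eqref{eq:res} holds for some $h$. Otherwise put $S^{(h)}=\lfloor S/h\rfloor+1$.

In the \emph{slotted system} with masses $\lambda_0,\lambda_1,\dots$, a Poisson batch of mean $n\lambda_i$ arrives at time $i$, service times are distributed as $Q=S^{(1)}$, and departures are processed first. Its fluid version admits in slot $i$ the amount
\begin{equation}\label{eq:slot}
b_i=\min\Big\{\lambda_i,\ 1-\sum_{l<i}\bp(Q>i-l)\,b_l\Big\},
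\end{equation}
and has occupancy $\sum_{l\leq i}\bp(Q>i-l)b_l$ after that slot.

\begin{lemma}\label{lem:slot}
Fix $n$ and finitely many masses. Let $\Lambda_\ep$ spread $\lambda_i$ uniformly over the window $[i(1\pm\ep),i(1\pm\ep)+\ep^2]$, with the sign $+$ for the first definition of $S^{(h)}$ and $-$ for the second. As $\ep\downarrow0$, the value of $\bar N^n$ at the end of window $i$ converges in law to the scaled slotted occupancy after slot $i$. The value of $\hat\rho$ converges to its fluid version.
\end{lemma}
\begin{proof}
Let $u\leq t$ lie in windows $l\leq i$. For each value of $S$ and all small $\ep$, we have $\1_{\{S>t-u\}}=\1_{\{Q>i-l\}}$ for all such $u,t$. If the two systems use the same batch sizes and service times, they therefore make the same admission decisions for all small $\ep$. This proves the first claim.

Since $0\leq dB\leq d\Lambda_\ep$, the measure $dB$ is carried by the windows. Let $b_i^\ep\leq\lambda_i$ be its mass on window $i$. Uniformly for $t$ in that window, $\hat\rho(t)$ equals $\sum_{l<i}\bp(Q>i-l)b^\ep_l$, plus the mass of $dB$ in the window up to $t$, plus $o(1)$. Moreover $\hat\rho\leq1$, and either $b_i^\ep=\lambda_i$ or $\hat\rho=1$ somewhere in the window. Hence $b^\ep$ satisfies \eqref{eq:slot} up to $o(1)$, and induction on $i$ finishes the proof.
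\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Steps 1 to 4 construct, for all large $n$, a profile $\Lambda_n$ and a time $t_n$ with
\begin{equation}\label{eq:goal}
t_n\leq Cn,\qquad\E|\bar N^n(t_n)-\hat\rho(t_n)|\geq c .
\end{equation}
This proves the first claim. Step~5 joins these profiles into one.

\emph{Step 1: Arithmetic laws.} Suppose that $S\in\mathbb N$ after a change of unit. Let $M=\lceil8\mu n\rceil$. Use the rate $2$ on the first halves $[k,k+\frac12)$ and the rate $4M$ on the second halves $[k+\frac12,k+1)$, for $0\leq k<M$. Let $U_1$ and $U_2$ be the idle times accumulated by all servers in the first and in the second halves.

When a server is idle at time $t$, its busy time so far is an integer, so its accumulated idle time is congruent to $t$ modulo $1$. Its idle time in first halves therefore exceeds that in second halves by at most $1/2$. Hence $U_1\leq U_2+n/2$. Admissions occur at $n\1_{\{N^n<n\}}$ times the rate, and $\1_{\{N^n<n\}}\leq n-N^n\leq n\1_{\{N^n<n\}}$. There are at most $nM$ admissions in second halves, so $4M\,\E U_2\leq nM$. Thus $\E(U_1+U_2)\leq n$, and the expected number of admissions in first halves is at most $2n\E U_1\leq2n^2$.

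The admitted work is at least the total busy time, so $\mu\E B^n(M)\geq n(M-1)$. Customers admitted in second halves also leave in second halves. The expected number of departures in second halves before time $M$ is therefore at least
\[
n(M-1)/\mu-2n^2-n\geq nM/(2\mu).
\]
Choose $m<M$ with at least $n/(2\mu)$ expected departures in $[m+\frac12,m+1)$, and switch the arrivals off from time $m+\frac12$. Those departures are unaffected, so $\E\bar N^n(m+1)\leq1-1/(2\mu)$.

In the fluid model, let $u_k\in[0,1]$ be the renewal sequence of $S$. Take $dB=2u_k\,dt$ on $[k,k+\frac12)$ and $dB=0$ on the second halves. The identity $\sum_{k\leq t}u_kK(t-k)=1$ gives $(K*dB)(t)=\min(2t,1)$. Also $\Lambda-B$ is nondecreasing on $[0,m+1]$ and vanishes on $[0,\frac12]$. By uniqueness, $\hat\rho(m+1)=1$. This proves \eqref{eq:goal}.

\emph{Step 2: Construction for nonarithmetic laws.} We have $S^{(2h)}=\lceil S^{(h)}/2\rceil$, and $S^{(h_0)}$ is a.s.\ even for some $h_0$. If $S^{(h)}$ were a.s.\ even for every $h=2^{-i}h_0$, then $hS^{(h)}$ would be constant along this sequence. Since it converges to $S$, the law would be arithmetic. After a change of unit we may thus assume that $J=\lceil Q/2\rceil$ is a.s.\ even, and that $Q$ is odd with positive probability. By Lemma~\ref{lem:slot}, it suffices to prove \eqref{eq:goal} for the slotted system.

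\emph{Round} $k$ consists of the slots $2k-1$ and $2k$. A customer admitted in an even slot leaves $J$ rounds later. One admitted in an odd slot leaves $J'=\lfloor Q/2\rfloor\geq1$ rounds later. Let $\pi,\pi'$ be the laws of $J,J'$, and let $q_j=\bp(Q=2j-1)$, so that $\pi'_j-\pi_j=q_{j+1}-q_j$. Let $d\geq2$ be the greatest common divisor of the support of $J$, and let $u=\sum_{i\geq0}\pi^{*i}$. All sequences vanish at negative indices. The sequence $u$ takes values in $[0,1]$ and is carried by the multiples of $d$. Since $\E J<\infty$, the renewal theorem and its proof by Wiener's lemma \cite{EFP} give
\begin{equation}\label{eq:EFP}
u_{dj}\to d/\E J,\qquad\sum_j|u_j-u_{j-d}|<\infty .
\end{equation}
Let $\kappa=1/(2\E J)$, fix $j_0$ with $q_{j_0}>0$, and put $\alpha=q_{j_0}\kappa/8$. Fix $k_0>d+j_0$ such that $u_{d\lfloor k/d\rfloor}/d\geq\kappa$ for $k\geq k_0-j_0$. The masses are
\[
\lambda_{2k}=1/d\ \ (k<d-1),\qquad\lambda_{2k}=2\ \ (k\geq d-1),\qquad\lambda_{2k-1}=a^0_k:=\alpha\1_{\{k\geq k_0\}}.
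\]

Let $ny_k$ be the number of admissions in round $k$, and $na_k$ the number of arrivals in slot $2k-1$. Put $\iota_k=y_k\1_{\{k<d\}}$. If the $i$-th admitted customer leaves in round $R_i$, set
\[
n\xi_k=\sum_i\big(\1_{\{R_i=k\}}-\bp(R_i=k\mid\text{all arrivals, earlier service times})\big).
\]
Call a round $k\geq d-1$ \emph{regular} if nobody is blocked in its odd slot and the system is full after its even slot. Nobody leaves before round $d$. As long as all rounds are regular, admissions equal departures in each round $k\geq d$. Thus $y=\iota+\pi*y+(\pi'-\pi)*a+\xi$, that is,
\begin{equation}\label{eq:y}
y=u*\iota+\chi*a+u*\xi,\qquad\chi:=u*(\pi'-\pi).
\end{equation}
With $w=u*q$, we have $\chi_j=w_{j+1}-w_j$. The sequence $w$ is carried by the multiples of $d\geq2$. Hence
\begin{equation}\label{eq:chi}
|\chi_j|\leq1,\qquad\chi_{dj}=-w_{dj}\to-\bp(Q\text{ odd})\,d/\E J\neq0 .
\end{equation}

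The fluid counterpart of \eqref{eq:y} has $\iota^0_k=d^{-1}\1_{\{0\leq k<d\}}$ and no term $\xi$. It reads
\[
y^0_k=d^{-1}u_{d\lfloor k/d\rfloor}+\alpha w_{k-k_0+1},
\]
so $y^0_k\geq\kappa$ for $k\geq k_0-j_0$. For $k\geq k_0$, the fluid leaving in slot $2k-1$ is then at least $q_{j_0}(y^0_{k-j_0}-\alpha)\geq\alpha$. By induction every fluid round is regular, and $y^0$ is the fluid solution.

\emph{Step 3: The accumulated noise.} Define $Y=\chi*(a-a^0)+u*\xi$, whether or not the rounds are regular. For $j\geq1$, the increment $Y_{k+dj}-Y_k$ is given by the same formula with $u$ replaced by $\psi_s=u_{s+dj}-u_s$, $s\in\mathbb Z$. By \eqref{eq:EFP}, $|\psi_s|\leq1$ and $\sum_s\psi_s^2\leq Cj$.

The arrival part of $n(Y_{k+dj}-Y_k)$ is thus a combination of independent centered Poisson variables, with bounded coefficients and variance at most $Cnj$. The service part is a martingale sum over admitted customers, with increments bounded by $2$. Its predictable variation is at most $Cnj$, since each slot admits at most $n$ customers. Burkholder's inequality $\E\mathcal M^4\leq C(\E\langle\mathcal M\rangle^2+\E\max|\Delta\mathcal M|^4)$ \cite[Theorem 2.11]{HH} and the Poisson fourth moment give
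\[
\|Y_{k+dj}-Y_k\|_{L^4}\leq C\sqrt{j/n},\qquad k\in\mathbb Z .
\]
We have $Y_k=0$ for $k<0$. Dyadic chaining in each residue class modulo $d$ therefore yields
\begin{equation}\label{eq:Ymax}
\Big\|\max_{k\leq m}|Y_k|\Big\|_{L^4}\leq C\sum_{1\leq2^i\leq2m}(m2^{-i})^{1/4}(2^i/n)^{1/2}\leq C\sqrt{m/n}.
\end{equation}
For a lower bound, let $X=(\chi*(a-a^0))_m$. By \eqref{eq:chi}, $\E X^2\geq cm/n$ for large $m$, and $\E X^4\leq C(m/n)^2$. The service part has mean zero given the arrivals. The inequalities of Jensen and H\"older give
\begin{equation}\label{eq:Ylow}
\E|Y_m|\geq\E|X|\geq(\E X^2)^{3/2}(\E X^4)^{-1/2}\geq c\sqrt{m/n}.
\end{equation}

\emph{Step 4: Regularity and measurement.} Let $m=\lfloor\delta n\rfloor$, with $\delta\in(0,1)$ to be chosen. By Chernoff bounds, the following hold up to round $m$ with probability $1-o(1)$:
\begin{itemize}
\item each batch of mass $2$ has at least $n$ customers, and $a_k\leq2\alpha$ for all $k$;
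\item $\sum_k|\iota_k-\iota^0_k|\leq\kappa/8$;
\item each even slot that admits at least $n\kappa/2$ customers admits at least $2\alpha n$ customers with service time $2j_0-1$.
\end{itemize}
Suppose in addition that $\max_{k\leq m}|Y_k|\leq\kappa/8$. Then all rounds up to $m$ are regular. This is clear before round $k_0$. If $k\geq k_0$ and the earlier rounds are regular, \eqref{eq:y} gives $y_{k-j_0}-a_{k-j_0}\geq\kappa-\kappa/4-2\alpha\geq\kappa/2$. At least $2\alpha n$ customers then leave in slot $2k-1$, so round $k$ is regular.

By \eqref{eq:Ymax}, an irregular round occurs with probability at most $C\delta^2+o(1)$. Now delete the arrivals of slot $2m$. If the original rounds are regular, the occupancy after that slot becomes $1-y_m+a_m$. Its fluid version is $1-y^0_m+\alpha$. Both $a_m-\alpha$ and $\sum_k|\iota_k-\iota_k^0|$ tend to zero in mean. By \eqref{eq:y}, \eqref{eq:Ymax}, \eqref{eq:Ylow} and the Cauchy-Schwarz inequality, the mean absolute error is at least
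\[
c\delta^{1/2}-C\delta^{3/2}-o(1).
\]
A small fixed $\delta$ gives \eqref{eq:goal}.

\emph{Step 5: A single profile.} Return to the unit \eqref{eq:unit}, and suppose that $\Lambda$ has been defined on $[0,T]$. For a large $n\geq T$, keep it constant on $[T,T+n]$, and then append $\Lambda_n$ on an interval of length $t_n$. The $n$-th system is nonempty at time $T+n$ with probability at most $n\Lambda(T)K(n)$. After that time, the fluid solution is the reflection of $K*d\Lambda_n$ plus a remainder bounded by $\Lambda(T)K(n)$. By \eqref{eq:linear}, the remainder changes it by at most $Cn\Lambda(T)K(n)$ on the appended interval. Since $\mu<\infty$, we have $nK(n)\to0$. For large $n$, the mean error at time $T+n+t_n\leq(C+2)n$ is thus at least $c/2$. Repeating this extension defines $\Lambda$ on $[0,\infty)$.
\end{proof}

\begin{corollary}\label{cor:iff}
For $\mu<\infty$ and Poisson arrivals, the following are equivalent.
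\begin{enumerate}[label=(\alph*)]
\item $G$ is nonresonant.
\item For every $\Lambda$, $\sup_{t\geq0}\E|\bar N^n(t)-\hat\rho(t)|\to0$.
\item For every $\Lambda$ and $T_n=e^{o(n)}$, $\|\bar N^n-\hat\rho\|_{T_n}\to0$ a.s.
\item For every $\Lambda$ and $T_n=O(n)$, $\|\bar N^n-\hat\rho\|_{T_n}\to0$ in probability.
\end{enumerate}
If $G$ has a nonzero absolutely continuous component, they hold if and only if $\Gamma_K$ is Lipschitz in $\|\cdot\|_T$ with a constant independent of $T$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:fluid}(ii), (a) implies (b) and (c), and (c) implies (d). Since $|\bar N^n-\hat\rho|\leq1$, Theorem~\ref{thm:converse} shows that each of (b) and (d) implies (a). Theorem~\ref{thm:stab}(i) derives the Lipschitz property from (a). Conversely, with $\eta_2=\bar A^n_2$ the numbers \eqref{eq:z} satisfy $\E z_k^4\leq Cn^{-2}$. Thus $\|\rho_1-\rho_2\|_{T_n}\to0$ in probability for $T_n=O(n)$, and the Lipschitz property implies (d).
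\end{proof}

\subsection{Sharpness}
\begin{remark}
The rate $n^{-1/2}$ and the range $e^{o(n)}$ are optimal for every $G$ with finite mean. Take a constant rate $\lambda\leq1/(2\mu)$, so that $\hat\rho\leq\lambda\mu$. With probability tending to one nobody is blocked by time $1$, and $N^n(1)$ then equals a Poisson variable with mean of order $n$. This gives an error of order $n^{-1/2}$. Next, for large $n$, each unit interval independently receives at least $2\lambda\mu n$ customers with $S>1$, with probability at least $e^{-C\lambda n}$. When it does, $\bar N^n$ reaches $2\lambda\mu$. Hence for any $\delta>0$ the limit fails on the horizon $e^{\delta n}$ once $\lambda$ is small enough.
\end{remark}

By Proposition~\ref{prop:all}, the limit holds in mean for every $G$ when $T_n=o(\sqrt n)$. This cannot be improved.

\begin{example}\label{ex:sqrt}
Let $G$ be uniform on $[2.1,2.9]$. Let $\Lambda$ spread the mass $\lambda_i$ uniformly over $[i,i+0.05]$, where $\lambda_0=1/2$, $\lambda_i=1/10$ for $i\equiv1,4,6\pmod7$, and $\lambda_i=2$ otherwise. A customer admitted in window $i$ leaves between windows $i+2$ and $i+3$. The scaled arrivals $a_i$ and admissions $b_i$ therefore satisfy $b_i=\min(a_i,1-b_{i-1}-b_{i-2})$. The fluid obeys the same recursion with $a_i=\lambda_i$.

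With probability tending to one, in the first $n$ windows all batches of mass $1/10$ have $a_i\leq1/8$, and all batches of mass $2$ have $a_i\geq1$. Put $g_k=b_{7k}$ and $m_k=a_{7k+1}\wedge a_{7k+4}$. As long as $g_k\in[1/4,3/4]$, the values $b_{7k+1},\dots,b_{7k+6}$ are
\[
a_{7k+1},\quad1-g_k-a_{7k+1},\quad g_k,\quad m_k,\quad1-g_k-m_k,\quad a_{7k+6},
\]
and $g_{k+1}=g_k+m_k-a_{7k+6}$. In the fluid model $g_k\equiv1/2$. In the queue, the variables $m_k-a_{7k+6}$ are i.i.d.\ with variance $O(1/n)$. By the central limit theorem their mean is $-(1+o(1))(10\pi n)^{-1/2}$. Fix $\delta\in(0,1]$ and let $k=\lfloor\delta\sqrt n\rfloor$. By Kolmogorov's inequality, the sequence $g$ stays in $[1/4,3/4]$ up to index $k$ with probability tending to one, and $g_k\to1/2-\delta/\sqrt{10\pi}$ in probability. At time $t_n=7k+6.05$ the occupancy is $1-g_k+a_{7k+6}$. Hence
\[
\bar N^n(t_n)-\hat\rho(t_n)\to\delta/\sqrt{10\pi}\quad\text{in probability},\qquad t_n\sim7\delta\sqrt n .
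\]
\end{example}

Finally, neither of the two further hypotheses in Theorem~\ref{thm:fluid} can simply be deleted.

\begin{proposition}\label{prop:hyp}
\emph{(i)} For every positive sequence $r_n\to0$, there is a nonresonant $G$ with bounded support such that $e_n(G)>r_n$ infinitely often.

\emph{(ii)} There is a nonresonant $G$ with a density and infinite mean such that $\limsup_ne_n(G)>0$.
\end{proposition}
\begin{proof}
We first show that $e_n$ is lower semicontinuous in total variation. Fix $\Lambda$ and $t$, and let $G'\to G$. The law of $N^n(t)$ converges, by coupling the service times. The fluid pair for $G'$ solves the problem with kernel $K$ for the input $K*d\Lambda+(K'-K)*dB'$. The last term is at most $\Lambda(t)\sup|K'-K|$ in absolute value on $[0,t]$, so the fluid value converges by \eqref{eq:linear}. Thus $e_n$ is a supremum of continuous functions.

(i) Work in the complete metric space of laws on $\mathbb Q\cap(0,1]$. The finitely supported laws are dense and arithmetic. By Theorem~\ref{thm:converse}, each open set $\bigcup_{n\geq m}\{e_n>r_n\}$ is dense. The laws that charge a given point also form an open dense set. By Baire's theorem some law lies in all of these sets. Its support is $[0,1]$, so it is nonresonant.

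(ii) Let $G_*$ be uniform on $[1,2]$, with survival function $K_*$, and let $c_*=\frac12\liminf_ne_n(G_*)>0$. We claim that $\bigcup_{n\geq m}\{e_n>c_*\}$ is dense in the complete space of laws with a density. Choose $n\geq m$, $\Lambda$ and $t$ for which the mean error under $G_*$ exceeds $c_*$. Given $G$ and $\vartheta\in(0,1)$, consider the law $(1-\vartheta)G+\vartheta G_*(\cdot/L)$. After time is divided by $L$, its survival function is $\vartheta K_*+(1-\vartheta)K(L\,\cdot)$. Use the profile $\Lambda/\vartheta$ and let $L\to\infty$.

The service times drawn from $G$ shrink to zero, so $N^n(t)$ converges in law to its value for $(G_*,\Lambda)$. The fluid pair $(\hat\rho,\vartheta\eta)$ solves the problem with kernel $K_*$ for the input $K_**d\Lambda+(1-\vartheta)K(L\,\cdot)*dB$. The last term tends to zero uniformly on $[0,t]$, because $0\leq dB\leq d\Lambda/\vartheta$ and $\Lambda$ is continuous. By \eqref{eq:linear}, the mean error exceeds $c_*$ for large $L$. Since $\vartheta$ is arbitrary, the claim follows.

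The laws with full support form a dense $G_\delta$ set. Baire's theorem now gives a nonresonant $G$ with a density and $\limsup_ne_n(G)\geq c_*$. Its mean is infinite by Theorem~\ref{thm:fluid}(ii).
\end{proof}

\section{Conclusion}\label{sec:concl}
Service laws with finite mean fall into two classes (Corollary~\ref{cor:iff}). For nonresonant laws, the Volterra-Skorokhod reflection approximates the loss queue at all times, and along the whole path up to horizons $e^{o(n)}$. For resonant laws, some Poisson input destroys the approximation within time $O(n)$. The horizons valid for all service laws at once are exactly those of order $o(\sqrt n)$.

Three questions are not settled here. For a given resonant law, we locate the worst-case breakdown time only between the orders $\sqrt n$ and $n$. Theorem~\ref{thm:converse} uses unbounded arrival rates, and we do not know which resonant laws fail under bounded rates, as the law of Example~\ref{ex:sqrt} does. Finally, Proposition~\ref{prop:hyp} shows that laws with infinite mean require a different criterion, which we have not identified.

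\begin{thebibliography}{99}

\bibitem{AKKR} R. Atar, W. Kang, H. Kaspi and K. Ramanan. Large-time limit of nonlinearly coupled measure-valued equations that model many-server queues with reneging. arXiv:2107.05226.

\bibitem{CH} P. Chakraborty and H. Honnappa. A many-server functional strong law for a non-stationary loss model. arXiv:1912.13067.

\bibitem{EFP} P. Erd\H{o}s, W. Feller and H. Pollard. A property of power series with positive coefficients. \emph{Bull. Amer. Math. Soc.} 55 (1949), 201--204.

\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{KaR} W. Kang and K. Ramanan. Asymptotic approximations for stationary distributions of many-server queues with abandonment. \emph{Ann. Appl. Probab.} 22 (2012). arXiv:1003.3373.

\bibitem{KR} H. Kaspi and K. Ramanan. Law of large numbers limits for many-server queues. \emph{Ann. Appl. Probab.} 21 (2011). arXiv:0708.0952.

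\bibitem{KP} E. V. Krichagina and A. A. Puhalskii. A heavy-traffic analysis of a closed queueing system with a $GI/\infty$ service center. \emph{Queueing Syst.} 25 (1997), 235--280.

\bibitem{LW1} Y. Liu and W. Whitt. Large-time asymptotics for the $G_t/M_t/s_t+GI_t$ many-server fluid queue with abandonment. \emph{Queueing Syst.} 67 (2011), 145--182.

\bibitem{LW2} Y. Liu and W. Whitt. Nearly periodic behavior in the overloaded $G/D/s+GI$ queue. \emph{Stoch. Syst.} 1 (2011), 340--410.

\bibitem{LZ} Z. Long and J. Zhang. Convergence to equilibrium states for fluid models of many-server queues with abandonment. \emph{Oper. Res. Lett.} 42 (2014). arXiv:1308.5318.

\bibitem{MP} J. Mallet-Paret. Morse decompositions for delay-differential equations. \emph{J. Differential Equations} 72 (1988), 270--315.

\bibitem{WC0} M. Wang and P. Chakraborty. Fluid limits for time-varying many-server loss systems via discontinuous Volterra equations. arXiv:2511.07650.

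\bibitem{WC} M. Wang and P. Chakraborty. Volterra-Skorokhod reflection and fluid limits of loss queues. arXiv:2610.22607.

\end{thebibliography}

\end{document}
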